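# Toeplitz operators with discrete wells, without Bergman kernel asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kordyukov's theorem on the low-lying eigenvalues of a Toeplitz operator with non-degenerate wells on a compact symplectic manifold. The only semiclassical input is the spectral gap that defines the quantum space. One elementary lemma, applied twice, replaces the Bergman kernel expansion, the Toeplitz calculus and the construction of quasimodes. The same proof gives a complete expansion of every low-lying eigenvalue, whatever its multiplicity.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$ with an arbitrary Riemannian metric. Let $L$ be a Hermitian line bundle with a Hermitian connection whose curvature satisfies $iR^L=2\pi\omega$. In an orthonormal basis $(e_k)$ of $T_xX$, the real antisymmetric matrix $B=(iR^L(e_k,e_l))$ has eigenvalues $\pm ia_1,\dots,\pm ia_n$ with $a_k>0$. Put $\tau(x)=\sum a_k$. This is a smooth function.

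The renormalized Bochner Laplacian on $L^p=L^{\otimes p}$ is $\Delta_p=\nabla^*\nabla-p\tau$. By [MM1, Cor. 1.2] (see also [GU]), there are $c_0,C_0>0$ with
$$\sigma(\Delta_p)\subset[-C_0,C_0]\cup[2c_0p-C_0,\infty).\tag{1}$$
Let $\mathcal H_p$ be the spectral subspace for $[-C_0,C_0]$, and $P$ the orthogonal projection onto it. A *Toeplitz operator* is a sequence $T_p=PT_pP$ such that, for some $g_l\in C^\infty(X)$ and every $k$,
$$\Big\|T_p-\sum_{l=0}^kp^{-l}Pg_lP\Big\|=O(p^{-k-1}).\tag{2}$$
We assume $T_p$ self-adjoint, so we may take the $g_l$ real. We write $h=g_0$ and assume $\min h=0$. Let $\lambda_p^0\le\lambda_p^1\le\cdots$ be the eigenvalues of $T_p$ on $\mathcal H_p$.

Suppose that each zero of $h$ is a non-degenerate minimum. These zeros, the *wells*, form a finite set $U_0=\{x_1,\dots,x_N\}$. On $T_{x_j}X$ put
$$\mathcal L_j=-\sum_k\Big(\partial_k+\tfrac12R^L_{x_j}(Z,e_k)\Big)^2-\tau(x_j),\qquad q_j(Z)=\tfrac12\operatorname{Hess}h(x_j)(Z,Z).$$
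Let $\mathcal P_j$ be the orthogonal projection of $L^2(T_{x_j}X)$ onto $\ker\mathcal L_j$. The model operator at $x_j$ is
$$\mathcal T_j=\mathcal P_j\big(q_j+g_1(x_j)\big)\mathcal P_j\quad\text{on }\ker\mathcal L_j .$$
We write $\mathcal K=\bigoplus_jL^2(T_{x_j}X)$, and $\mathcal L,\mathcal P,\mathcal T$ for the direct sums over the wells. Lemma 1 shows that $\mathcal T$, initially defined on Schwartz functions, is essentially self-adjoint with discrete spectrum $\mu_0\le\mu_1\le\cdots$.

**Theorem 1.** *As $p\to\infty$, the following hold.*

*(a) For each fixed $m$ there is $\phi_m\in\mathbb R$ such that*
$$\lambda_p^m=p^{-1}\mu_m+p^{-3/2}\phi_m+O(p^{-2}).$$

*(b) If $\mu$ is a simple eigenvalue of some $\mathcal T_j$, there is a sequence of eigenvalues of $T_p$ on $\mathcal H_p$ with a complete expansion $\lambda_p\sim p^{-1}\sum_{k\ge0}\gamma_kp^{-k}$, where $\gamma_0=\mu$. The value $\mu$ may also occur at other wells.*

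*(c) For each fixed $m$, $p\lambda_p^m$ has a complete asymptotic expansion in powers of $p^{-1/2}$.*

### Previous work

Parts (a) and (b) are the main results of Kordyukov [K1, Theorems 1.5 and 1.6]. They extend Deleporte's results for Kähler manifolds [D1]. In the Kähler case, complete expansions of all low-lying eigenvalues were obtained by Le Floch [LF] for $n=1$, and in [D1] for non-resonant symbols.

Related work treats degenerate minima [D2] and analytic symbols [D3, R]. The paper [K3] uses part (a) as an input for the Bochner Laplacian. The simplest proof of (a) and (b) that I know of remains that of [D1, K1]. It uses:

1. the full off-diagonal expansion of the kernel of $P$, and the resulting expansion of Toeplitz kernels [MM2, ILMM, K2];
2. the composition formula for Toeplitz operators, applied to all powers of $T_p$ to localize eigensections;
3. a recursive construction of quasimodes;
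4. a quantitative transfer of eigensections back to the model.

### What is new

The proof below needs none of these four steps. Its starting point is that we only need to know how $P$ acts on wave packets at the wells. That action follows from Taylor's formula and the identity
$$f(s)=f(\nu)+f_1(s)(s-\nu).$$
The same identity then gives the action of the spectral projections of $pT_p$. A compactness argument counts the eigenvalues. Part (c), which is not stated in [K1], comes from the same computation.

Besides (1) and the spectral theorem, we use the following textbook facts.

* **Linear canonical transformations** [Fo, Ch. 4]. Let $Q_k,Y_k$, $1\le k\le d$, be real linear combinations of the operators $Z_l,-i\partial_l$ on $\mathbb R^d$. Suppose $[Q_k,Y_l]=i\delta_{kl}$ and $[Q_k,Q_l]=[Y_k,Y_l]=0$. Then a unitary operator preserving the Schwartz space and parity conjugates $Q_k,Y_k$ to $y_k,-i\partial_{y_k}$.
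* **Rellich compactness.** A sequence with $\|v\|+\||Z|v\|+\|\partial v\|$ bounded has a subsequence converging in $L^2(\mathbb R^d)$.
* **Weyl's inequality.** The ordered eigenvalues of Hermitian matrices $M,M'$ differ by at most $\|M-M'\|$.
* **Rellich's perturbation theorem** [Ka, Ch. II, §6], used only for (c). The eigenvalues of a Hermitian matrix depending polynomially on $t\in\mathbb R$ can be labelled so as to be analytic near $t=0$.

Several devices are borrowed. The rescaling is that of [MM2], and our wave packets are a variant of the peaked sections in [C]. Section 2 uses the classical guiding-centre decomposition. Lemma 3 is a form of perturbation theory by divided differences, an idea going back to Daletskii and Krein. The reduction to a finite matrix follows the treatment of Schrödinger operators in [HS, S].

Sections 2–5 prove Theorem 1. Section 6 is independent of them and recovers the decay estimates for eigensections in [K1].

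## 2. The model

**Lemma 1.** *The space $\mathcal K$ has an orthonormal basis $\mathcal B$ with the following properties.*

*(i) Each element is a Schwartz function at a single well, and is even or odd.*

*(ii) The algebraic span $V$ of $\mathcal B$ is stable under differential operators with polynomial coefficients.*

*(iii) Each element is an eigenvector of $\mathcal L$, and the eigenvalue $0$ is isolated. The elements in $\ker\mathcal L$ are eigenvectors of $\mathcal T$, with eigenvalues tending to $+\infty$.*

*Proof.* Work at one well and drop the index $j$. Put $\Pi^\pm=-i\partial\pm\frac12BZ$. Then
$$\mathcal L=|\Pi^+|^2-\sum a_k,\qquad[\Pi^\pm_k,\Pi^\pm_l]=\pm iB_{kl},\qquad[\Pi^+_k,\Pi^-_l]=0,$$
where $|\cdot|^2$ denotes the sum of the squares of the components. Identify $q$ with its positive definite matrix, and put $\xi=q^{1/2}B^{-1}\Pi^+$ and $\eta=q^{1/2}B^{-1}\Pi^-$. Since $BZ=\Pi^+-\Pi^-$,
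$$q(Z)=|\xi|^2-2\,\xi\cdot\eta+|\eta|^2 .$$

The commutator matrix of $\Pi^+$ is $i$ times an invertible real antisymmetric matrix, and so is that of $\eta$. An orthogonal change of components puts such a matrix in $2\times2$ block form and preserves the sum of squares. Normalizing the blocks gives $2n$ canonical pairs in all. After a linear canonical transformation we may therefore use variables $(y',y'')\in\mathbb R^n\times\mathbb R^n$ in which $\xi$ acts on $y'$, $\eta$ acts on $y''$, and
$$\mathcal L=\sum_ka_k\big(y_k'^2-\partial_{y_k'}^2-1\big),\qquad|\eta|^2=\sum_kb_k\big(y_k''^2-\partial_{y_k''}^2\big),\quad b_k>0 .$$

Take for $\mathcal B$ the products of Hermite functions $F_\alpha(y')F_\beta(y'')$. Property (i) is clear. Property (ii) holds because $Z_k$ and $\partial_k$ are linear combinations of the raising and lowering operators.

The eigenvalues of $\mathcal L$ are $2\sum a_k\alpha_k$, so $\ker\mathcal L=F_0\otimes L^2(\mathbb R^n)$. Since $\xi_kF_0$ is odd, $\mathcal P(\xi\cdot\eta)\mathcal P=0$. Also $\mathcal P|\xi|^2\mathcal P$ is a constant multiple of $\mathcal P$. Hence $\mathcal T=|\eta|^2+\text{const}$, which proves (iii). ∎

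## 3. Expansions on wave packets

Put $t=p^{-1/2}$. On disjoint small balls around the wells, use normal coordinates $Z$ and trivialize $L$ by radial parallel transport. Then $dv_X=\kappa(Z)\,dZ$ with $\kappa(0)=1$, and
$$\nabla_k=\partial_k+p\,\Gamma_k,\qquad\Gamma_k(Z)=\tfrac12R^L_{x_j}(Z,e_k)+O(|Z|^2).\tag{3}$$
Fix a smooth cutoff $0\le\chi\le1$, supported in these balls and equal to $1$ near the wells. Define $J:\mathcal K\to L^2(X,L^p)$, at each well, by
$$(Jv)(Z)=t^{-n}\chi(Z)\,\kappa(Z)^{-1/2}\,v(Z/t).$$
Then $\|J\|\le1$, $JJ^*=\chi^2$ and $J^*J=\chi(tZ)^2$. Consequently
$$\langle Jv,Jw\rangle\to\langle v,w\rangle\quad(v,w\in\mathcal K),\qquad\text{with error }O(t^\infty)\text{ if }v,w\in V.\tag{4}$$

**Definition.** Let $A$ be a family of operators in $L^2(X,L^p)$, indexed by large $p$, whose domains contain the smooth sections. We call $A$ *expandable* if, for every $v\in\mathcal B$ and $k\ge0$,
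$$AJv=\sum_{r<k}t^rJv_r+O(t^k)\quad\text{in }L^2.\tag{$E_k$}$$
Here each $v_r\in V$ must be independent of $p$, live at the same well as $v$, and have $(-1)^r$ times the parity of $v$. No uniformity in $v$ is required.

By (4), the $v_r$ are unique and do not depend on $k$. We write $v_r=A_rv$ and extend $A_r$ linearly to $V$.

Sums of expandable families are expandable, and so is $t^2A$. If $A,A'$ are expandable and $\|A\|=O(t^{-l})$ for some $l$, then $AA'$ is expandable and $(AA')_0=A_0A'_0$. To see this, apply $A$ to $(E_{k+l})$ for $A'$.

**Lemma 2.** *The operator $H=t^2\Delta_p$, multiplication by $ph$, and multiplication by any $g\in C^\infty(X)$ are expandable. Their leading terms at $x_j$ are $\mathcal L_j$, $q_j$ and $g(x_j)$.*

*Proof.* In a chart, with inverse metric $(g^{kl})$,
$$H=-\kappa^{-1}\sum_{k,l}(t\nabla_k)\,\kappa g^{kl}\,(t\nabla_l)-\tau .$$
Rescaling turns $t\nabla_k$ into $\partial_k+t^{-1}\Gamma_k(tZ)$, a function $g$ into $g(tZ)$, and $ph$ into $t^{-2}h(tZ)$. So each of the three operators, conjugated by $\kappa^{1/2}$ and rescaled, has coefficients smooth in $(t,Z)$. At $t=0$ it has the stated value.

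Apply Taylor's formula in $t$ to these coefficients. The Taylor coefficients are polynomials in $Z$, so the resulting operators preserve $V$. On the support of $\chi(tZ)$, the remainders of order $k$ are bounded by $Ct^k(1+|Z|)^{k+2}$. As $v$ is a Schwartz function, they contribute $O(t^k)$. Terms in which $\chi$ is differentiated are supported in $|Z|\ge c/t$ and contribute $O(t^\infty)$.

Finally, each rescaled operator is invariant under $(t,Z)\mapsto(-t,-Z)$. This gives the parity condition. ∎

The next lemma is the main step.

**Lemma 3.** *Let $A$ be self-adjoint and expandable, and suppose $A_0$ is diagonal in $\mathcal B$ with real eigenvalues. For every bounded $f\in C^\infty(\mathbb R)$, the family $f(A)$ is expandable, with leading term $f(A_0)$.*

*Proof.* We prove $(E_k)$ by induction on $k$, for all $f$ and $v$ at once. The case $k=0$ follows from $\|f(A)\|\le\sup|f|$.

Assume $(E_k)$. Let $v\in\mathcal B$ and $A_0v=\nu v$. Write $f(s)=f(\nu)+f_1(s)(s-\nu)$. The function $f_1$ is again smooth and bounded, so
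$$\begin{aligned}f(A)Jv&=f(\nu)Jv+f_1(A)(A-\nu)Jv\\&=f(\nu)Jv+\sum_{r=1}^{k}t^r\,f_1(A)JA_rv+O(t^{k+1}).\end{aligned}$$
Expand each $f_1(A)JA_rv$ by the induction hypothesis. Since $r\ge1$, the errors are $O(t^{k+1})$. The well is preserved and the parities multiply. This proves $(E_{k+1})$, with leading term $f(\nu)v$. ∎

**First application.** Choose $f\in C_c^\infty(-c_0,c_0)$ equal to $1$ near $0$ and vanishing at the non-zero eigenvalues of $\mathcal L$. By (1), $P=f(H)$ for large $p$. So $P$ is expandable, with leading term $\mathcal P$.

From now on let $A=pT_p$. By (2), for every $k\ge1$,
$$A=P\big(ph+g_1+t^2g_2+\dots+t^{2k-2}g_k\big)P+O(t^{2k})$$
in operator norm. Lemma 2 and the product rule now give:
$$P\text{ and }A\text{ are expandable},\qquad P_0=\mathcal P,\qquad A_0=\mathcal T\mathcal P.\tag{5}$$
By Lemma 1, $A_0$ is diagonal in $\mathcal B$. Thus Lemma 3 applies to $A$ as well.

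## 4. Compactness

**Lemma 4.** *Along a sequence $p\to\infty$, let $u_p\in\mathcal H_p$ be unit vectors with $Au_p=\nu_pu_p$ and $\nu_p\le C$. Then, along a subsequence, $\nu_p\to\nu$ and $\|u_p-Ju\|\to0$, where $u$ is a unit eigenvector of $\mathcal T$ with eigenvalue $\nu$.*

*Proof.* By (2), $\nu_p=p\langle hu_p,u_p\rangle+O(1)$. Non-degeneracy gives $h\ge c\operatorname{dist}(\cdot,U_0)^2$. Hence $\nu_p$ is bounded and
$$\|\operatorname{dist}(\cdot,U_0)\,u_p\|=O(t).\tag{6}$$
Since $u_p\in\mathcal H_p$, we also have
$$\|t\nabla u_p\|^2=\langle(H+\tau)u_p,u_p\rangle=O(1).\tag{7}$$

Put $v_p=J^*u_p$. At each well, $v_p(Z)=t^n(\chi\kappa^{1/2}u_p)(tZ)$. By (3), $t\partial_k=t\nabla_k+O(|Z|/t)$ in the charts. So (6) and (7) show that $\|v_p\|+\||Z|v_p\|+\|\partial v_p\|$ is bounded. Pass to a subsequence with $v_p\to u$ in $\mathcal K$ and $\nu_p\to\nu$.

By (6), $u_p-Jv_p=(1-\chi^2)u_p=O(t)$. Hence $\|u_p-Ju\|\to0$, and $\|u\|=1$ by (4).

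For $v\in\mathcal B$ we have $\langle u_p,(1-P)Jv\rangle=0$ and $\langle u_p,(A-\nu_p)Jv\rangle=0$. By (4) and (5), the limits of these identities are
$$\langle u,(1-\mathcal P)v\rangle=0,\qquad\langle u,(\mathcal T\mathcal P-\nu)v\rangle=0 .$$
So $u$ is orthogonal to every element of $\mathcal B$ except those in $\ker\mathcal L$ with $\mathcal T$-eigenvalue $\nu$. ∎

## 5. Proof of Theorem 1

Fix an eigenvalue $\mu$ of $\mathcal T$, and let $\psi_1,\dots,\psi_d\in\mathcal B$ span its eigenspace. Choose $\varepsilon>0$ so that $\mu$ is the only eigenvalue of $\mathcal T$ in $[\mu-2\varepsilon,\mu+2\varepsilon]$. Let $E$ be the orthogonal projection onto the spectral subspace of $A|_{\mathcal H_p}$ for $I=[\mu-\varepsilon,\mu+\varepsilon]$.

Lemma 4 has two consequences.

* For each $C$, the eigenvalues of $A|_{\mathcal H_p}$ below $C$ lie within $o(1)$ of $\sigma(\mathcal T)$.
* For large $p$, $\operatorname{rank}E\le d$. Otherwise, by (4), $d+1$ orthonormal eigensections would give $d+1$ orthonormal vectors in $\ker(\mathcal T-\mu)$.

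**Second application of Lemma 3.** Take $f\in C_c^\infty(\mu-2\varepsilon,\mu+2\varepsilon)$ equal to $1$ on $I$. By the first consequence, $E=f(A)P$ for large $p$. So $E$ and $AE$ are expandable, and $E_0\psi_a=\psi_a$.

Put $w_a=EJ\psi_a$. By (4), the Hermitian matrices $G_{ab}=\langle w_b,w_a\rangle$ and $K_{ab}=\langle Aw_b,w_a\rangle$ have complete expansions
$$G_{ab}\sim\sum_rt^r\langle E_r\psi_b,\psi_a\rangle,\qquad K_{ab}\sim\sum_rt^r\langle(AE)_r\psi_b,\psi_a\rangle.\tag{8}$$
In particular $G=\mathrm{Id}+O(t)$ and $K=\mu\,\mathrm{Id}+O(t)$. The $w_a$ are therefore independent, and form a basis of the range of $E$. Thus $A|_{\mathcal H_p}$ has exactly $d$ eigenvalues in $I$. They are the eigenvalues of the Hermitian matrix
$$M=G^{-1/2}KG^{-1/2}\sim\mu\,\mathrm{Id}+tM_1+t^2M_2+\cdots,$$
whose coefficients $M_r$ are also Hermitian.

This count holds at every eigenvalue of $\mathcal T$, and the first consequence excludes any other low eigenvalues. Hence, for large $p$, *the eigenvalues of $M$ are exactly the numbers $p\lambda_p^m$ with $\mu_m=\mu$.*

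**(a)** By Weyl's inequality, these numbers equal $\mu+t\phi_m+O(t^2)$, where the $\phi_m$ are the ordered eigenvalues of $M_1$.

**(b)** By hypothesis exactly one of the $\psi_a$, say $\psi_1$, lives at $x_j$. The operators $E_r$ and $(AE)_r$ preserve wells. So, by (8), the off-diagonal entries in the first row and column of $G$ and $K$ are $O(t^\infty)$. Up to $O(t^\infty)$, the matrix $M$ is then block diagonal, with a $1\times1$ block $K_{11}/G_{11}$. By Weyl's inequality, the eigenvalue of $M$ nearest to $K_{11}/G_{11}$ differs from it by $O(t^\infty)$.

For odd $r$, the operators $E_r$ and $(AE)_r$ reverse parity, so their contributions to $G_{11}$ and $K_{11}$ vanish. Therefore $K_{11}/G_{11}$ has an expansion in powers of $t^2=p^{-1}$, starting with $\mu$.

**(c)** Fix $k$ and truncate the series for $M$ before order $k$. By Rellich's perturbation theorem, the eigenvalues of the truncation are $d$ analytic functions of $t$. Their order is constant for small $t>0$. By Weyl's inequality, each ordered eigenvalue of $M$ is a polynomial in $t$ plus $O(t^k)$. Since $k$ is arbitrary and asymptotic coefficients are unique, (c) follows. ∎

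## 6. Decay of eigensections

This section is not needed for Theorem 1, and makes no assumption on the zero set of $h$. We use the weighted argument of [K1, §2], which goes back to Combes and Thomas [CT]. We work with quadratic forms, as in [Fa, §7], so the weights need no smoothing. Truncating the weight lets one estimate give both decay theorems of [K1].

**Theorem 2.** *Let $0\le h_1<h_0$ and $U=\{h\le h_0\}$. Let $u\in\mathcal H_p$ be a unit vector with $T_pu=\lambda u$ and $\lambda\le h_1$. The following estimates are uniform in $p$ and $u$.*

*(a) For every $\delta>0$, the $L^2$ norm of $u$ on $\{\operatorname{dist}(\cdot,U)\ge\delta\}$ is $O(p^{-\infty})$.*

*(b) Suppose that the kernel of $S=T_p-PhP$ is bounded by $Cp^{n-1}e^{-a\sqrt p\operatorname{dist}(x,y)}$ with $a>0$. Then $\|e^{\alpha\sqrt p\operatorname{dist}(\cdot,U)}u\|=O(1)$ for some $\alpha>0$.*

Part (b) contains [K1, Theorem 1.3]. Part (a) contains [K1, Theorem 1.4], because $U$ lies in any given neighbourhood of $\{h=0\}$ once $h_0$ is small.

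*Proof.* It suffices to consider large $p$. Let $\rho$ be a real Lipschitz function with $\rho=0$ on $U$ and $t|d\rho|\le\alpha\le1$. For an operator $F$, write $F^\rho=e^\rho Fe^{-\rho}$.

Let $W^1$ be the Sobolev space with norm $\|v\|_1^2=\|v\|^2+\|t\nabla v\|^2$, and $W^{-1}$ its dual. The form of $H^\rho$ is
$$\langle(t\nabla-t\,d\rho)v,(t\nabla+t\,d\rho)v'\rangle-\langle\tau v,v'\rangle .$$
Hence $\|H^\rho-H\|_{W^1\to W^{-1}}\le3\alpha$.

The quantity $\|v\|_1^2$ is uniformly equivalent to $\langle(H+1+\max\tau)v,v\rangle$. By (1) and the spectral theorem, $(z-H)^{-1}:W^{-1}\to W^1$ is therefore uniformly bounded on the circle $|z|=c_0$. For small $\alpha$, a Neumann series gives $(z-H^\rho)^{-1}-(z-H)^{-1}=O(\alpha)$. Integrating over the circle yields
$$\|P^\rho-P\|\le C\alpha.\tag{9}$$

Put $w=e^\rho u$. Then $P^\rho w=w$ and $P^\rho(h-\lambda)w=-S^\rho w$. Since $\lambda$ is bounded, (9) gives
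$$\langle(h-\lambda)w,w\rangle=\big\langle(h-\lambda)w,(P^\rho-(P^\rho)^*)w\big\rangle-\langle S^\rho w,w\rangle\le(C'\alpha+\|S^\rho\|)\|w\|^2 .$$

Let $b=(h_0+h_1)/2$, and take $\alpha$ so small that $C'\alpha<b-h_1$. If $\|S^\rho\|\to0$, then $\int(h-b)|w|^2\le0$ for large $p$. Since $w=u$ on $U$ and $h\ge0$, this implies
$$(h_0-b)\int_{X\setminus U}|w|^2\le b\int_U|u|^2\le b .$$
Thus $\|e^\rho u\|=O(1)$ whenever $\|S^\rho\|\to0$.

For (a), fix $k$ and take $\rho=\min(\alpha\sqrt p\operatorname{dist}(\cdot,U),\,k\log p)$. By (2), $S=\sum_{l=1}^kp^{-l}Pg_lP+O(p^{-k-1})$. As $1\le e^\rho\le p^k$, (9) gives $\|S^\rho\|=O(p^{-1})$. For large $p$ we have $e^\rho=p^k$ on $\{\operatorname{dist}(\cdot,U)\ge\delta\}$, and (a) follows.

For (b), take $\rho=\alpha\sqrt p\operatorname{dist}(\cdot,U)$ with $\alpha<a$. The kernel of $S^\rho$ is bounded by $Cp^{n-1}e^{-(a-\alpha)\sqrt p\operatorname{dist}(x,y)}$. Its integral in either variable is $O(p^{-1})$, so $\|S^\rho\|=O(p^{-1})$ by Schur's test. ∎

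**Remark.** The application to the Bochner Laplacian [K1, Theorem 1.7] follows from Theorem 1(a) exactly as in [K1, §4.1]. One applies it to $P(\tau-\min\tau)P+p^{-1}\Delta_pP$, which is a Toeplitz operator by [K2], and uses the min–max principle. We claim no simplification of that deduction.
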